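# Free product decompositions of graph braid groups

Claude

*Autonomous unpublished manuscript*

We determine, for every finite connected graph $\Gamma$ and every $n\ge2$, whether the graph braid group $B_n(\Gamma)$ is a non-trivial free product, and hence whether it is one-ended. This answers a question of Genevois. Exactly one graph braid group is a non-trivial free product with no infinite cyclic free factor. We also show that $B_n(\Gamma)$ can be a non-cyclic right-angled Artin group with connected defining graph when $n=3$, and for no other $n$. These results answer four questions of Berlyne.

## 1. Introduction

For a finite connected graph $\Gamma$, let $X_n(\Gamma)$ be the space of $n$-element subsets of $\Gamma$, viewed as positions of $n$ particles. Its fundamental group is the *graph braid group* $B_n(\Gamma)$. Abrams [Ab] and Świątkowski [Sw] modelled $X_n(\Gamma)$ by compact non-positively curved cube complexes. So $B_n(\Gamma)$ is torsion-free, and by Stallings' theorem it is cyclic, one-ended, or a non-trivial free product. In the last case we say that it *splits*. Genevois asked which graph braid groups are one-ended [Ge, Question 5.5].

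The closest earlier work is that of Berlyne, who used graphs of groups to give two sufficient conditions for a splitting $H*\mathbb Z$ [Be, Lemmas 4.1, 4.2]. He asked whether they are necessary, whether every graph braid group that splits has a free factor $\mathbb Z$, and whether braid groups of generalized theta graphs split [Be, Questions 5.1–5.3]. Appiah et al. [A+] later described free factors for three particles on sun and pulsar graphs. An and Oh [AO] classified the free graph braid groups, and found a one-ended free factor for two particles on a class of trees with cycles attached. Connectivity at infinity for complete bipartite graphs is studied in [MMMR].

We give a complete classification. Segments and circles have cyclic braid groups, so we assume that $\Gamma$ has an *essential* vertex, one of valence at least three. We also suppress all vertices of valence two. Complements such as $\Gamma-v$ are topological, so a component may be a single open edge. A connected subset is *cyclic* if it contains a cycle and a *tree* otherwise.

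**Theorem A** (Section 4). *Let $n\ge3$. Then $B_n(\Gamma)$ splits if and only if one of the following holds:*

1. *$\Gamma$ has a leaf or a loop;*
2. *for some vertex $v$, at least $n-1$ components of $\Gamma-v$ are trees;*
3. *$n=3$ and, for some vertex $v$, a component of $\Gamma-v$ is a tree with one or two vertices, all trivalent.*

*In each case $B_n(\Gamma)\cong H*\mathbb Z$.*

Let $\Theta_m$ consist of two vertices joined by $m\ge3$ edges. For $n\ge3$, the theorem shows that $B_n(\Theta_m)$ is one-ended unless $n=m=3$. A wedge of $n-1$ copies of $\Theta_3$ at a vertex satisfies (2), but neither of Berlyne's conditions.

For two particles there is a further source of splittings, which we call a *spindle* (Definition 5.1). It is a planar ladder, closed off at each end by a disc whose faces pairwise meet. Let $K_{3,3}^{++}$ be $K_{3,3}$ with one edge added inside each vertex class.

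**Theorem B** (Section 5). *Suppose $\Gamma$ is not the tripod. Then $B_2(\Gamma)$ splits if and only if one of the following holds:*

1. *$\Gamma$ has a leaf or a loop;*
2. *for some vertices $a\neq b$, at least two components of $\Gamma-\{a,b\}$ are trees;*
3. *$\Gamma$ contains a spindle;*
4. *$\Gamma=K_{3,3}^{++}$.*

*In cases (1)–(3), $B_2(\Gamma)\cong H*\mathbb Z$.*

**Corollary C** (Proposition 5.4). *The only graph braid group that splits and has no free factor $\mathbb Z$ is*
$$B_2(K_{3,3}^{++})\cong B_2(K_{3,3})*\mathbb Z^2,$$
*the free product of a closed surface group and $\mathbb Z^2$.*

Using work of Kim, Ko and Park [KKP], Berlyne deduced from his conditions that for $n\ge5$ the group $B_n(\Gamma)$ is never a non-cyclic right-angled Artin group with connected defining graph. He asked about smaller $n$ [Be, Theorem 4.7, Question 5.4].

**Theorem D** (Section 6). *Let $n\ge2$. Some $B_n(\Gamma)$, with $\Gamma$ connected, is a non-cyclic right-angled Artin group with connected defining graph if and only if $n=3$.*

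The case $n=4$ can also be extracted from the work of Ko, La and Park [KLP]. We give one argument for all $n\ge4$.

To prove that a group does not split, we suppose that $B_n(\Gamma)=G_1*G_2$. Direct products and surfaces force many braids to be conjugate into one factor, say $G_1$. Once these braids span the rational first homology, $G_2$ has finite abelianization, and so is trivial.

**Outline of the paper.** Section 2 gives background, and Section 3 sets up the method just described. Sections 4, 5 and 6 prove Theorems A, B and D. Section 7 lists open questions.

## 2. Background

### 2.1. *Graph braid groups*

The cells of Abrams' complex $UC_n(\Gamma)$ are the unordered products of $n$ disjoint closed cells of $\Gamma$. It is a deformation retract of $X_n(\Gamma)$ once $\Gamma$ is sufficiently subdivided. For $n=2$ it is enough that $\Gamma$ be simple [Ab, PS].

A cell of Świątkowski's complex $K_n(\Gamma)\simeq X_n(\Gamma)$ consists of a monomial in the edges, recording the particles at rest on them, and a state for each essential vertex. The state is empty, occupied, or a half-edge along which a particle is moving. The dimension is the number of moving particles. Multiplication by an edge $e$ embeds $K_{n-1}(\Gamma)$ as a subcomplex $eK_{n-1}(\Gamma)$.

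We use the following facts. They apply to subsets with open edges, since these can be shortened to subgraphs of a subdivision.

- **(G1)** If $M,N\subset\Gamma$ are disjoint and connected, then $B_k(M)\times B_{n-k}(N)$ embeds in $B_n(\Gamma)$ [Ab, Ge]. We call it a *product subgroup* if both factors are non-trivial.
- **(G2)** $B_k(M)\ne1$ exactly when $k\ge1$ and $M$ is cyclic, or $k\ge2$ and $M$ has an essential vertex [Ge].
- **(G3)** Let $A_\Delta$ be the right-angled Artin group generated by the edges of the subdivided graph, with disjoint edges commuting. Labelling each move by its edge gives a local isometry from $UC_n(\Gamma)$ to the Salvetti complex of $A_\Delta$ [CW]. As $A_\Delta$ is residually torsion-free nilpotent, every non-trivial finitely generated subgroup of $B_n(\Gamma)$ maps onto $\mathbb Z$.
- **(G4)** $B_2(K_5)$, $B_2(K_{3,3})$ and $B_3(\Theta_4)$ are closed hyperbolic surface groups [Ab, A+].

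Write $Y$ for the tripod. If $n\geq 2$ and $\Gamma$ has an essential vertex, then $B_n(\Gamma)$ is cyclic only when $n=2$ and $\Gamma=Y$. Otherwise it contains $B_3(Y)\cong F_3$, or the non-abelian free group $B_2(M)$ with $M$ shaped like the letter X, H or Q.

### 2.2. *First homology*

An *exchange at $v$* is a loop in which two particles swap places in a small tripod centred at $v$, while the others stay still. It induces an odd permutation, so its class in $H_1(B_n(\Gamma);\mathbb Z)$ is non-zero. The next facts are from [KP] and [ADK, Section 5 and Appendix C].

- **(H1)** Summing the trajectories gives a surjection $H_1(B_n(\Gamma);\mathbb Z)\to H_1(\Gamma;\mathbb Z)$ whose kernel is generated by exchanges.
- **(H2)** The exchanges at the two vertices of $\Theta_3$ agree up to sign in $H_1(B_n(\Theta_3);\mathbb Z)$.
- **(H3)** If $\Gamma$ is simple and 3-connected, all exchanges agree up to sign in homology. If it is also non-planar, their class has order two.

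Now let $n=2$ and let $C$ be an oriented cycle. The *rotation* $r(C)$ is the generator of $B_2(C)$. For $x\notin C$, let $c(C,x)$ be the loop in which one particle traverses $C$ while the other rests at $x$. Its homology class is linear in $C\in H_1(\Gamma-x)$.

**Lemma 2.1.** *The following hold in $H_1(B_2(\Gamma);\mathbb Z)$.*

1. *$c(C,x)-r(C)$ is an exchange in the tripod formed where a path from $x$ meets $C$.*
2. *If $C,C'$ cross an edge in the same direction and $x$ is its midpoint, then $r(C)-r(C')=c(C-C',x)$.*
3. *Let $\Gamma\subset S^2$ be $\Theta_3$ or a simple 3-connected graph. Orient its faces coherently, and put $c_F=c(F,x)$ for $x\notin F$. Then there is an exchange class $y$ with $c_F-r(F)=y$ for all $F$, and $\sum_Fc_F=2y$.*

*Proof.* Part (1) is the Q-relation of [ADK]. For (2), perform a rotation by holding one particle at $x$, sending the other round the cycle, and then sliding both along the edge.

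In (3), all the classes concerned lie in the cyclic kernel of (H1). Project to the plane from a point of a face $O$ and count half-twists. For $F\neq O$ the loops $c_F,r(F)$ have $0$ and $1$ half-twists, while $c_O,r(O)$ have $-2$ and $-1$. ∎

In (3) the classes $c_F$ therefore span the rational homology. For $\Theta_3$ we also get $y=-\sum_F r(F)$.

### 2.3. *Graphs of groups*

Applying [Be, Theorem 3.5] to all edges at a vertex $v$ decomposes $B_n(\Gamma)$ as a graph of groups $\mathcal G_v$. A *distribution* $m$ assigns a number of particles to each component $A$ of $\Gamma-v$. Its group is $B_m=\prod_AB_{m(A)}(A)$.

The vertices of $\mathcal G_v$ are the distributions of $n$ particles ($v$ is empty) and of $n-1$ particles ($v$ is occupied). For each distribution $m$ of $n-1$ particles and each half-edge leading from $v$ into a component $A$, there is an edge from $m$ to $m+A$ with group $B_m$.

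## 3. Locating Subgroups in a Free Product

Let $G=B_n(\Gamma)=G_1*G_2$. A non-trivial element or subgroup has *type $i$* if it is conjugate into $G_i$.

**Lemma 3.1.**

1. *Every non-cyclic freely indecomposable subgroup has a type. This includes product subgroups.*
2. *Two subgroups that have types and intersect non-trivially lie in the same conjugate of the same factor.*
3. *Suppose a subgroup is a graph of groups whose edge groups are non-trivial and whose vertex groups have types. Then it has a type.*
4. *Let $\gamma_1\cdots\gamma_k$ be a loop, where $\gamma_j$ is a path in a connected subspace $Y_j$ whose group has a type. Suppose that at each junction, including that of $\gamma_k$ with $\gamma_1$, the two groups intersect non-trivially. Then the types agree, and the loop is conjugate into the corresponding factor.*

We call a loop as in (4) a *chain*.

*Proof.* Part (1) follows from Kurosh's theorem. A non-trivial subgroup fixes at most one vertex of the Bass–Serre tree of $G_1*G_2$, which gives (2). In (3), the stabilizers of adjacent vertices in the tree of the graph of groups have the same fixed vertex. Hence they all do, and that vertex is invariant. In (4), the fixed vertex is constant along a lift of the loop, so the corresponding deck transformation fixes it. ∎

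**Lemma 3.2.** *If elements of type 1 span $H_1(G;\mathbb Q)$, then $G_2=1$. Two exchanges that have types and are homologous up to sign have the same type.*

*Proof.* We have $H_1(G)=H_1(G_1)\oplus H_1(G_2)$. The first claim follows from (G3). The second holds because exchanges are non-zero in integral homology. ∎

**Lemma 3.3.** *Let $\Theta\subset\Gamma$ be homeomorphic to $\Theta_3$. If the exchanges in $B_n(\Theta)$ have type 1, then a subgroup of $B_n(\Theta)$ of type 1 maps onto $H_1(\Theta)$.*

*Proof.* Let $u,w$ be the essential vertices of $\Theta$. The complex $K_2(\Theta)$ is a union of nine squares. The three in which both particles move along the same edge collapse. The other six form a disc with three pairs of boundary points identified. Thickening these points to bands gives a compact surface $\Sigma\simeq K_2(\Theta)$ whose two boundary curves are the exchanges $y_u,y_w$. Map $\Sigma$ to $K_n(\Theta)$ by multiplying by $e^{n-2}$, for some edge $e$.

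Compose $\pi_1\Sigma\to B_n(\Theta)$ with the projection to the fundamental group of the graph underlying $\mathcal G_u$. This composite is independent of $n$, and the case $n=2$ shows that its kernel is normally generated by $y_w$. So a simple closed curve that dies in $G$ bounds a disc once $y_w$ is capped off. It is not parallel to $y_w$, which survives in $G$. Hence it bounds a disc in $\Sigma$.

Map the universal cover of $\Sigma$ equivariantly to the Bass–Serre tree, sending each boundary line to a vertex. Make the map transverse to the midpoints of edges. Their preimages project to simple closed curves that die in $G$, and so bound discs. Thus the image of $\pi_1\Sigma$ fixes a vertex, and it has type 1. ∎

## 4. Three or More Particles

### 4.1. *Constructing splittings*

**Proposition 4.1.** *Each condition in Theorem A gives a free factor $\mathbb Z$ of $B_n(\Gamma)$. Condition (1) does so for $n=2$ as well.*

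*Proof.* It is enough to find a graph of groups with a non-separating edge whose group is trivial.

In cases (1) and (2) there are an essential vertex $v$ and a distribution $m$ of $n-1$ particles with $B_m=1$: put all the particles on the leaf edge or loop, or one in each tree. If two half-edges at $v$ enter the same component, they give parallel edges at $m$. Otherwise write $m=m'+A$ and choose two further components $A',A''$. Then $m$ lies on the hexagon
$$m'+A,\quad m'+A+A',\quad m'+A',\quad m'+A'+A'',\quad m'+A'',\quad m'+A''+A .$$

For (3), let $T$ be the tree. All edges of $\mathcal G_v$ at the distribution $3T$ lead to the distribution $2T$. We split $B_3(T)$ into two free factors such that each incident edge group lies in one of them, and both factors occur. Refining $\mathcal G_v$ by this splitting gives the required edge.

Let $Y$ have legs $a,a',e$, and let $y$ generate $B_2(Y)$, based at $e^2$. Base the loops $ay,a'y$ at $e^3$ by moving the third particle through the centre. The complex $K_3(Y)$ is a graph of rank three. The loop $ay$ crosses an edge with monomial $a^2$ once, and the other two loops avoid that edge. The same holds for $a'y$. Deleting these two edges leaves a graph of rank one whose cycle is the hexagon $ey$. So $ay,a'y,ey$ is a free basis, which settles the case $T=Y$.

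If $T$ has two vertices, it is a union of tripods $Y_1,Y_2$ with legs $a,a',e$ and $b,b',e$. Cutting along $e$ gives $B_k(T)=B_k(Y_1)*B_k(Y_2)$ for $k=2,3$. Therefore
$$B_3(T)=\langle ay_1,a'y_1,ey_2\rangle*\langle by_2,b'y_2,ey_1\rangle .$$
The edge group for $a$ is $\langle ay_1,ey_2\rangle$, because the third particle can slide from $a$ to $e$ during $y_2$. The other three edge groups are symmetric. ∎

For the rest of this section, assume that $n\ge3$ and that none of the conditions of Theorem A holds. In particular, every vertex is essential. Fix a decomposition $G=B_n(\Gamma)=G_1*G_2$. We must show that one factor is trivial.

### 4.2. *At least four particles*

The first two lemmas also apply when $n=3$.

**Lemma 4.2.** *If all exchanges have type 1, then $G_2=1$.*

*Proof.* By (H1) and Lemma 3.2, it is enough to lift the class of each cycle $C$ to an element of type 1. If $C$ misses a vertex, then a one-particle loop round $C$ lies in a product subgroup with an exchange at that vertex. Otherwise $C$ has a chord, and Lemma 3.3 applies. ∎

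**Lemma 4.3.** *Let $v$ be a cut vertex. Delete from $\mathcal G_v$ the distributions with all $n$ particles in one component. The result is connected, its vertex groups lie in product subgroups, and its fundamental group $G'_v$ has a type.*

*Proof.* Moving a particle from one component to another, with $v$ occupied before and after, passes through no deleted distribution. So the result is connected.

Every component contains an essential vertex, and at most $n-2$ components are trees. By (G2), all edge groups of $\mathcal G_v$ are non-trivial.

For a remaining distribution $m$, choose $A$ with $B_{m(A)}(A)\ne1$. Then $m(A)<n$. Also $\Gamma-A$ is cyclic, since $v$ is its only possible leaf. Hence $B_m$ lies in the product subgroup $B_{m(A)}(A)\times B_{n-m(A)}(\Gamma-A)$. Apply Lemma 3.1(3). ∎

**Proposition 4.4.** *Theorem A holds for $n\ge4$.*

*Proof.* Up to conjugacy, an exchange at a non-cut vertex does not depend on where the other particles rest. So exchanges at two distinct non-cut vertices are conjugate into a common product subgroup. There are at least two such vertices. Hence all exchanges at non-cut vertices have the same type, say type 1.

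Given a product subgroup, enlarge $M$ and $N$ until together they contain every vertex. Join spanning trees of the two vertex sets by an edge. The resulting spanning tree of $\Gamma$ has a leaf on each side, and these leaves are non-cut vertices. One side carries at least two particles, so the enlarged subgroup contains an exchange of type 1. Thus every product subgroup has type 1.

Now take an exchange at any vertex $v$. If the other $n-2\ge2$ particles lie in one component of $\Gamma-v$, the exchange lies in a product subgroup. Otherwise it lies in $G'_v$. In both cases it has type 1, and Lemma 4.2 applies. ∎

### 4.3. *Three particles*

**Lemma 4.5.** *If $T$ is a tree component of $\Gamma-v$ and $\bar T=T\cup v$, then $B_3(\bar T)$ is freely indecomposable.*

*Proof.* Consider any decomposition of $B_3(\bar T)$ as a free product. The graph $\bar T$ has no cut vertex. By (H2), each exchange at $v$ is homologous to one at a vertex of $T$. It is therefore enough to show that the exchanges in $T$ have a common type, and that elements of this type span $H_1(\bar T)$.

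Suppose $T$ has at least three vertices. Given adjacent vertices $w,w'$ of $T$, some other vertex of $T$ is extremal, and so spans a 2-cycle with $v$. The exchanges at $w$ and $w'$ lie in a product subgroup with this cycle. Hence all exchanges in $T$ have the same type. So does a one-particle loop round any cycle that misses a vertex of $T$, with the other particles near that vertex. A cycle through all the vertices has a chord at a middle vertex of $T$, and is the sum of two such cycles.

Otherwise, since condition (3) fails, $T$ has a vertex $w$ of valence at least four and at most one other vertex $w'$. Consider the copies of $\Theta_4$ with essential vertices $v,w$. Any two are connected by a sequence in which consecutive copies share a cycle. By (G4) and Lemma 3.1, their braid groups have a common type. These groups contain conjugates of all exchanges at $w$, and they span $H_1(\bar T)$. Finally, the exchanges at $w'$ lie in a product subgroup with a loop round a 2-cycle on $v,w$. That loop lies in one of the groups $B_3(\Theta_4)$. ∎

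**Proposition 4.6.** *Theorem A holds for $n=3$.*

*Proof.* By Lemma 4.5, we may assume that $\Gamma-u$ is never a tree.

We first show that all exchanges at a given vertex $u$ have a common type. If $u$ is not a cut vertex, they lie in a product subgroup with $\pi_1(\Gamma-u)$.

Suppose $u$ is a cut vertex. An exchange whose third particle lies in a cyclic component $A$ belongs to $\pi_1(A)\times B_2(\Gamma-A)$, which meets $G'_u$ non-trivially. If there is a tree component $T$, then $B_3(T)$ has a type by Lemma 4.5. Restoring the distribution $3T$ enlarges $G'_u$ to a group of the same type, by Lemma 3.1(3). This group contains the exchanges whose third particle lies in $T$.

By Lemma 4.2, it remains to compare the types at the two ends $u,w$ of an open edge $e$. If $\Gamma-e$ contains two internally disjoint paths from $u$ to $w$, use (H2) and Lemma 3.2.

Otherwise Menger's theorem gives a set $z$ of at most one point that separates $u$ from $w$ in $\Gamma-e$. Let $A_u,A_w$ be their components in $\Gamma-e-z$. Both closures are cyclic, since neither has a leaf outside $z$.

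- Suppose that $A_u$, say, is cyclic. Rest one particle on $e$, and consider $\pi_1(A_u)\times\pi_1(\bar A_w)$. Its first factor lies in a product subgroup with exchanges at $w$, and its second with exchanges at $u$. So the types agree.
- If neither is cyclic, then $T=A_u\cup e\cup A_w$ is a tree component of $\Gamma-z$, and $z$ is a vertex. The group $B_3(\bar T)$ has a type and contains exchanges at both $u$ and $w$. ∎

## 5. Two Particles

We identify the faces of a 2-connected plane graph with their boundary cycles.

### 5.1. *Constructing splittings*

**Definition 5.1.** A *cap* is a 2-connected plane graph $D$ whose outer cycle is divided into two paths with the same ends, the *base* $P$ and the *rim* $P'$. We require that $D-P'$ be a tree and that any two bounded faces meet. A *tip* is a vertex of the rim that lies on every edge of $D$ not in $P$.

A *ladder* is a plane graph consisting of two disjoint paths, the *rails*, and a sequence of non-crossing paths between them, the *rungs*. The rungs have disjoint interiors. The first rung $P_-$ joins the initial points of the rails, and the last rung $P_+$ joins their terminal points. A rail may be a single vertex, and a single path counts as a ladder with one rung.

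A *spindle* is formed by gluing caps $D_\pm$ to a ladder, identifying their bases with $P_\pm$. We say that $\Gamma$ *contains a spindle* if it is obtained from a spindle by choosing at most one tip in each cap and attaching an arbitrary graph along the chosen tips. The two chosen tips may be identified if neither lies on the ladder.

**Lemma 5.2.** *Let $D$ be a cap, and let $S$ be a set of unordered pairs of disjoint edges of $D$, none of them in $P$. Let $S_e$ be the union of the edges paired with $e$. If no $S_e$ has a leaf outside $P$, then $S$ is empty.*

*Proof.* A *branch* is a maximal path whose edges are not in $P$ and whose interior vertices have valence two and lie outside $P$. We first find a branch $\epsilon$ that meets the rim and every bounded face, and whose deletion leaves either $P$ or a cap with base $P$.

Suppose the tree $D-P'$ has no essential vertex outside $P$. If $D$ is a cycle, take $\epsilon=P'$. Otherwise consider the branches from the interior of $P$ to the rim. Each separates the first bounded face from the last. A common point of these two faces lies on all such branches, so any one of them will do.

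Otherwise let $t$ be an essential vertex of $D-P'$ farthest from $P$. The branches at $t$ leading away from $P$ end on the rim, at points $p_1,\dots,p_k$ in order.

- If $p_i=p_{i+1}$, take $\epsilon=tp_i$. Every bounded face meets this two-sided face, and hence meets $\epsilon$.
- Otherwise the triangular face $tp_1p_2$ has a trivalent corner, namely $t$ if $k=2$ and $p_2$ if $k>2$. Take $\epsilon$ to be the opposite side. A face containing the trivalent corner contains a second corner, so every bounded face meets $\epsilon$.

In each case the deletion removes a face or merges two, and leaves a cap.

The hypothesis, applied at vertices of valence two, shows that $S_e$ is the same for all edges $e$ of $\epsilon$. This subgraph is therefore disjoint from $\epsilon$. If it is non-empty, it contains a cycle, or a path with both ends on $P$. Call this $Q$. It cuts off a disc that contains a face and meets the rim only in points of $Q$. As $\epsilon$ meets both that face and the rim, it must meet $Q$, a contradiction. So $S$ involves no edge of $\epsilon$. Delete $\epsilon$ and induct. ∎

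**Proposition 5.3.** *Conditions (2) and (3) of Theorem B each give a free factor $\mathbb Z$.*

*Proof.* In a finite complex $X\simeq X_2(\Gamma)$ we find a contractible subpolyhedron $Z$ with the following property. For a small neighbourhood $N$ of $Z$, the set $N-Z$ is a disjoint union of two open sets, and these are joined by a path in $X-Z$. Then $X\simeq X/Z$ is a connected complex with two points identified, which proves the claim.

Consider (2). By Proposition 4.1, we may assume there are no leaves or loops. We may also assume that both trees are adjacent to both $a$ and $b$, since otherwise $\Gamma$ has a multiple edge and we can use its ends instead. Subdivide so that $\Gamma$ is simple and both trees contain a vertex. Let $T,T'$ be the subgraphs spanned by their vertices, and put $Z=T\times T'\subset UC_2(\Gamma)$.

Near $Z$, call the particles *left* and *right*. A particle leaving its tree moves towards $a$ or $b$, and the two cannot move towards the same vertex at once. So on $N-Z$ one particle precedes the other in the order $a<T\cup T'<b$. This divides $N-Z$ in two. A rotation of a cycle through $a,T,b,T'$ joins the two parts.

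For (3), we may now assume that $\Gamma$ is simple. Consider the squares $e\times f$ of $UC_2(\Gamma)$ with $e,f$ in the same cap and neither in its base. A cap with a tip has no such squares. For any other cap, Lemma 5.2 shows that every non-empty set of them has a free face $e\times v$ with $v$ off the base. So they can all be collapsed. Let $X$ be the result.

Fill the ladder with a one-parameter family of arcs from rail to rail. Choose the arcs to include the rungs, to have disjoint interiors, and to have ends moving monotonically and piecewise linearly along the rails. Let $Z\subset X$ consist of the configurations lying on one arc. It is the union of an interval of pairs of endpoints and the contractible complexes $UC_2(\text{rung})$, each attached at one point. Thus $Z$ is contractible. The order along the arcs labels the particles left and right near $Z$.

Order the points of the ladder by the arcs through them. Let $D_--P_-$, and the half-edges attached at its chosen tip, precede the ladder. Let the corresponding set for $D_+$ follow it. If the chosen tips are the same vertex of the ladder, assign the attached half-edges to $D_-$.

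Near $Z$, the particles cannot both leave the ladder on the same side. To do so they would use either a collapsed square or two edges through a tip. So on $N-Z$ one particle precedes the other, and which one does so is locally constant. Finally, send one particle along the rim of $D_-$ while the other stays on its base. This path leaves $Z$ with the left particle preceding and returns with the right particle preceding. ∎

**Proposition 5.4.** $B_2(K_{3,3}^{++})\cong B_2(K_{3,3})*\mathbb Z^2$.

*Proof.* Let the vertex classes be $\{a,b,c\}$ and $\{a',b',c'\}$, with added edges $ab$ and $a'b'$. The complex $UC_2(K_{3,3}^{++})$ is the union of $UC_2(K_{3,3})$, the torus $abc'\times a'b'c$, and the squares $ab\times cc'$ and $a'b'\times cc'$. These two squares collapse through $ab\times c'$ and $a'b'\times c$. The torus meets $UC_2(K_{3,3})$ in the product of the paths $ac'b$ and $a'cb'$, which is a disc. Apply van Kampen's theorem. ∎

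Both factors are one-ended, so by Grushko's theorem there is no free factor $\mathbb Z$.

### 5.2. *Torsos*

From now on, assume that $\Gamma$ satisfies none of the conditions of Theorem B. In particular it is simple, and every vertex is essential. Fix a decomposition $G=B_2(\Gamma)=G_1*G_2$, and let
$$\lambda\colon H_1(G;\mathbb Q)\to H_1(G_2;\mathbb Q)$$
be the projection. By Lemma 3.2, it is enough to show that $\lambda=0$ for a suitable numbering of the factors.

A *lobe* at $\{a,b\}$ is a component of $\Gamma-\{a,b\}$ that contains a vertex and is adjacent to both $a$ and $b$. For a lobe $N$, both $N\cup a$ and $N\cup b$ are cyclic, since each has at most one leaf. Likewise, every component of the complement of a vertex is cyclic.

**Lemma 5.5.** *If $\Gamma$ is not 3-connected, then all product subgroups have the same type.*

*Proof.* Consider $\pi_1M\times\pi_1M'$, enlarged so that $M\cup M'$ contains every vertex.

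Suppose $a$ is a cut vertex, say with $a\in M$. Then $M'$ lies in a component $A$ of $\Gamma-a$. Our subgroup meets $\pi_1A\times\pi_1(\Gamma-A)$ non-trivially. Any two of the latter groups share a subgroup $\pi_1A\times\pi_1A'$.

If there is no cut vertex, some pair $\{a,b\}$ has at least two lobes. One of them, $N$, is cyclic. Put $R=\Gamma-N$. The product subgroups of
$$N\times R,\qquad (N\cup a)\times(R-a),\qquad (N\cup b)\times(R-b)$$
have a common type. If $a,b\in M$, then $c(C,a)$ is conjugate into the first of these for any cycle $C\subset M'$. If $a\in M$ and $b\in M'$, then a cycle $C\subset M$ lies in $N\cup a$ or in $R-b$. So $c(C,b)$ lies in the second or the third. ∎

When $\Gamma$ is not 3-connected, we number the factors so that this type is 1.

We use Tutte's decomposition [Tu]. Each block that contains a cycle is assembled, in the pattern of a tree, from *torsos* glued along *virtual edges*, which are then deleted. The other edges of a torso are *real*. A torso is a simple 3-connected graph, a cycle, or a *bond* $\Theta_m$. No two cycles and no two bonds are adjacent. The edges of a bond on $a,b$ correspond to the components of $\Gamma-\{a,b\}$ adjacent to both vertices.

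A *model* of a torso is a copy of it in $\Gamma$, in which each virtual edge $ab$ is replaced by a path through a lobe at $\{a,b\}$ on the far side of that edge. The *attachments* of a torso are its virtual edges and those of its vertices that are cut vertices of $\Gamma$. A vertex is *marked* if it is an attachment or an end of one. If $\Gamma$ is not 3-connected, every torso has a marked vertex.

If $m$ is marked and $C$ is a cycle of a model missing $m$, then $c(C,m)$ lies in a product subgroup. Hence
$$\lambda(c(C,m))=0. \tag{5.1}$$

**Proposition 5.6.** *If $H$ is a model of a non-planar torso, then $\lambda$ vanishes on $B_2(H)$. When $\Gamma$ is 3-connected, this holds for a suitable numbering of the factors.*

*Proof.* Vertices and edges of $H$ will mean those of the torso. By (H1) and (H3), $\lambda|_{B_2(H)}$ is a cohomology class on $H$.

Choose a subdivided $K_5$ or $K_{3,3}$ in $H$, taking $K_5$ if possible, and call it $K$. By (G4), $B_2(K)$ has a type. If $\Gamma$ is 3-connected, declare this to be type 1. Otherwise follow a path from a marked vertex $m$ until it first meets $K$, at $p$. For a cycle $C\subset K-p$, the loop $c(C,p)$ is conjugate to $c(C,m)$, so again the type is 1. Represent $\lambda$ by a cochain vanishing on $K$.

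We use the following observation.

$(*)$ *Suppose $B_2(K')$ has type 1 and the cochain vanishes on $K'$. Let $Q$ be a walk meeting $K'$ only in its ends $p,q$. If $K'-\{p,q\}$ contains a cycle $C$, then $\lambda(Q)=0$.*

Indeed, send one particle along $Q$ while the other rests on $C$, and close up the path in $X_2(K')$. The resulting loop conjugates one non-trivial element of $B_2(K')$ to another. Free factors are malnormal, so the loop is conjugate into $G_1$.

With $K'=K$, the cycle $C$ exists unless $K$ is a subdivided $K_{3,3}$ and $p,q$ are distinct branch vertices in the same class. Suppose $Q$ is such a path and is not a single edge. By 3-connectivity, the component $\beta$ of $H-K$ through which it runs is adjacent to a third vertex $s$ of $K$.

- If $s$ is not the third vertex of the class, then $Q$ is the sum of walks through $\beta$ from $p$ to $s$ and from $s$ to $q$. So $\lambda(Q)=0$ by $(*)$.
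- If it is, then a tripod in $\beta$ gives a second $K_{3,3}$ sharing a cycle with $K$. Its braid group has type 1, so $\lambda$ vanishes on one path through $\beta$ from $p$ to $q$. This path differs from $Q$ by closed walks through $\beta$ based at $p$ and at $q$. Again $\lambda(Q)=0$ by $(*)$.

Let $E$ be the set of edges joining two branch vertices in the same class, with $E=\emptyset$ in the case of $K_5$. Put $H_0=H-E$. We have shown that $\lambda$ vanishes on $H_1(H_0)$. The graph $H_0$ is still 3-connected, because the ends of each edge in $E$ are joined by three internally disjoint paths in $K$. The argument so far therefore applies to any free decomposition of $B_2(H_0)$. So this group is freely indecomposable, and it has type 1. Adjust the cochain to vanish on $H_0$.

Suppose $\lambda(e)\ne0$ for some $e=ab\in E$. By $(*)$, $H_0-\{a,b\}$ is a tree. By (5.1), no vertex other than $a,b$ is marked. Moreover, $e$ does not run through a cyclic lobe $N$. If it did, there would be a chain crossing $e$ once, with pieces in
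$$X_2(H_0),\qquad (N\cup a)\times(H_0-a),\qquad (N\cup b)\times(H_0-b).$$
Thus the component of $\Gamma-\{a,b\}$ containing the interior of $e$ is a tree. Since condition (2) fails, the component containing $H_0-\{a,b\}$ is cyclic. Hence $E$ contains an edge $e'=a'b'$ disjoint from $e$.

The graph $K\cup e\cup e'$ has disjoint cycles through $e$ and $e'$. Their product subgroup has type 2, because $\lambda(e)\neq0$. By Lemma 5.5, $\Gamma=H$. It follows that $\lambda(e')\ne0$, so $H_0-\{a',b'\}$ is also a tree.

Each component of $H_0-K$ now has at most one half-edge ending outside $\{a,b\}$, and at most one ending outside $\{a',b'\}$. So it is an edge between these pairs. Hence $H$ has only six vertices, and simplicity gives $H_0=K_{3,3}$. A third edge in $E$ would create a subdivided $K_5$. Therefore $\Gamma=K_{3,3}^{++}$, contrary to our assumption. ∎

In a simple 3-connected plane graph, each face is an induced cycle with connected complement, and two faces meet in at most a vertex or an edge. Call a face of such a torso *free* if it meets every face and contains every marked vertex. If $F$ is not free, then $c_F$ lies in a product subgroup.

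**Lemma 5.7.** *A planar 3-connected torso has at most one free face.*

*Proof.* Suppose $O_1,O_2$ are free. They meet in an edge $ab$ or in a vertex, and this intersection contains all marked vertices. In the second case, split the vertex into an edge $ab$ between $O_1$ and $O_2$. This preserves 3-connectivity.

The faces at $a$ other than $O_1,O_2$ form a cap with tip $a$, and similarly at $b$. Deleting $a,b$ and their edges from $O_1$ and $O_2$ leaves two disjoint paths. Every remaining face meets both paths, each in a vertex or an edge. These faces are therefore linearly ordered, and they form a ladder between the two bases. So $\Gamma$ contains a spindle, whose tips are identified in the second case. This is a contradiction. ∎

### 5.3. *Planar 3-connected graphs*

**Proposition 5.8.** *If $\Gamma$ is planar and 3-connected, then $G_1$ or $G_2$ is trivial.*

*Proof.* Suppose first that no face is free, so that every $c_F$ has a type. Project the relation $\sum c_F=2y$ to $H_1(G_1;\mathbb Z)$. The sum of the $c_F$ of type 1 is then divisible by two, so the corresponding faces sum to zero in $H_1(\Gamma;\mathbb Z/2)$. They must be all the faces or none. Since the $c_F$ span $H_1(G;\mathbb Q)$, Lemma 3.2 applies.

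Now suppose that the outer face $O$ is the only free face. Then $T=\Gamma-O$ is a tree, since a cycle in it would enclose a face disjoint from $O$. The edges of $T$ ending on $O$ arrange the bounded faces in cyclic order. Write them as $F_i$ for $i\in\mathbb Z$, with $F_{i+N}=F_i$. Put
$$\Xi=\{(i,j): i<j<i+N,\ F_i\cap F_j=\emptyset\}.$$
Give $\Xi$ the equivalence relation generated by having the same first coordinate or the same second coordinate.

We claim that $(i,l),(j,k)\in\Xi$ are equivalent whenever $i<j<k<l$. If not, then $F_i$ meets $F_k$ and $F_j$ meets $F_l$. The bounded faces at a vertex of $O$ are consecutive. So if either pair met on $O$, a face from the other pair would contain the same vertex, contradicting the disjointness assumed. Thus both pairs meet in $T$. They alternate around $T$, so by planarity all four faces share a point. This contradiction proves the claim.

Consequently, of two inequivalent pairs, one is strictly smaller in both coordinates. This comparison depends only on their classes, and it orders the classes linearly.

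Suppose there is more than one class. Then there are integers $p<q<p+N$ such that every $(i,j)\in\Xi$ satisfies either $i\le p,\ j\le q$ or $i>p,\ j>q$. To find them, take the largest coordinates that occur in some non-maximal class. It follows that $F_{p+1},\dots,F_q$ pairwise meet, and so do $F_{q+1},\dots,F_{p+N}$.

The two edges separating these families can be assumed to end at different vertices of $O$. Indeed, if both end at $z$, then one family consists of faces at $z$, and we enlarge it to include all bounded faces at $z$. The two families now form caps whose common base runs through $T$. So $\Gamma$ is a spindle, a contradiction.

Hence $\Xi$ is a single class. The product subgroups of the spaces $F_i\times(\Gamma-F_i)$ then have a common type, say type 1. Take a sequence of elementary equivalences from $(i,j)$ to $(j,i+N)$. Realize it by moving one particle at a time along $O$, while the other rests on its face. This exhibits $r(O)$ as a chain of type 1. By Lemma 2.1(3), the classes $r(O)$ and $c_{F_i}$ span $H_1(G;\mathbb Q)$. ∎

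### 5.4. *Graphs that are not 3-connected*

Assume now that $\Gamma$ is not 3-connected, so that product subgroups have type 1.

**Lemma 5.9.** *Let $O$ be a cycle with $\lambda(r(O))\ne0$.*

1. *If $O$ passes through two components of $\Gamma-\{a,b\}$, then neither is a lobe that is a tree.*
2. *There are no three disjoint connected cyclic sets each meeting $O$ in a non-empty connected set.*

*Proof.* (1) Suppose one of them is a tree lobe $T$. The other is then cyclic. Each extremal vertex of $T$ is adjacent to both $a$ and $b$, and each vertex with two neighbours in $T$ is adjacent to at least one of them. So $\bar T$, together with a virtual edge $ab$, is a 3-connected torso. Its only marked vertices are $a,b$, and $\bar T\cup O$ is a model of it. If it were planar, both faces at $ab$ would be free, contradicting Lemma 5.7. So Proposition 5.6 gives $\lambda(r(O))=0$.

(2) Given such sets $M_1,M_2,M_3$, move one particle at a time along $O$ through the positions
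$$(M_1,M_2),\quad(M_1,M_3),\quad(M_2,M_3),\quad(M_2,M_1).$$
This is a rotation of $O$, and it is a chain in product subgroups. ∎

Call a torso *live* if $\lambda$ is non-zero on the braid group of one of its models.

**Lemma 5.10.** *A live torso has at most two attachments. In some model, they lie on a cycle $O$ with $\lambda(r(O))\ne0$. The torso is one of the following:*

1. *a cycle;*
2. *a bond with one real and two virtual edges;*
3. *a cap together with a virtual edge joining the ends of its base, where any second attachment is a tip.*

*Proof.* We first find $O$. For a cycle, take the model itself.

For a bond, let $r_{ij}$ be the value of $\lambda$ on the rotation that goes out along edge $i$ and back along edge $j$. Rotations span the homology, by (H1) and Lemma 2.1(3). If edge $k$ corresponds to a cyclic component, then by Lemma 2.1(2) the value $r_{ik}=\rho_k$ is independent of $i$. For two cyclic components we get $\rho_j=-\rho_k$.

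At most one component is a tree. So if three components were cyclic, every $r_{ij}$ would vanish. The bond therefore has two cyclic components and one tree, and all three rotations have non-zero value. By Lemma 5.9(1), the tree is an edge. Take $O$ to run through the other two components.

A live 3-connected torso is planar, by Proposition 5.6. The $c_F$ span its homology, so it has a free face $O$, which is unique by Lemma 5.7. Lemma 2.1(3) gives $\lambda(r(O))=\frac12\lambda(c_O)\ne0$. As $O$ is an induced cycle through all marked vertices, it contains all attachments. Draw $O$ as the outer face.

In every case, each attachment supplies a connected cyclic set meeting $O$ in a connected set. For a virtual edge, take the lobe through which $O$ runs; it is cyclic by Lemma 5.9(1). For a cut vertex, take the vertex together with a component of its complement away from the torso. These sets are disjoint, so by Lemma 5.9(2) there are at most two attachments.

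Finally, let the torso be 3-connected. Choose an attachment $x$, taking a virtual edge if there is one. By Lemma 5.9(2), the bounded faces not containing $x$ pairwise meet. So they form a cap $D$, whose base $P$ separates them from the other bounded faces. By the same lemma, they all contain the second attachment $x'$, if it exists.

There are at least three bounded faces, and each edge of $O$ lies on only one. Hence $x'$ is a vertex. Deleting $x'$ and its edges from $D$ leaves a tree. This tree has no leaf outside $P$, since the vertices of $D$ outside $P$ have valence at least three. So it lies in $P$, and $x'$ is a tip.

If $x$ were a vertex, the bounded faces at $x$ would form a second cap with tip $x$, and $\Gamma$ would contain a spindle. So $x$ is a virtual edge, and (3) holds. ∎

**Lemma 5.11.** *No torso is live.*

*Proof.* Let $ab$ be a virtual edge of a live torso, and let $O$ be as in Lemma 5.10. The arc of $O$ on the near side of $ab$ runs through a lobe, which is cyclic by Lemma 5.9(1). By Lemma 2.1(2), the far arc can be replaced by any path from $a$ to $b$ on the far side without changing $\lambda(r(O))$. Choose this path in a model of the neighbouring torso. That torso is then live too.

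So all torsos of the block are live. By Lemma 5.10, they are arranged in a path. There are at least two of them, because a cycle with no virtual edge would have at least three cut vertices. Each inner torso contains no cut vertex. It is either a bond, which contributes a rung, or a cycle, which extends the rails.

Each end torso is either as in Lemma 5.10(3), or a triangle $uvz$ with virtual edge $uv$ and cut vertex $z$. In the latter case its neighbour is not a cycle, and so supplies a rung from $u$ to $v$. This rung and the edges $uz,zv$ form a cap with tip $z$.

Thus the block is a spindle, attached to the rest of $\Gamma$ only at chosen tips. This is a contradiction. ∎

*Proof of Theorem B.* Propositions 4.1, 5.3 and 5.4 give the splittings. Propositions 5.6 and 5.8 prove the converse for 3-connected graphs.

In the remaining case, every cycle $C$ lies in a model. If $C$ contains the real edge of a bond, use that bond. Otherwise use any torso with a real edge in $C$. So $\lambda(r(C))=0$ for all $C$, by Lemma 5.11.

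Now consider an exchange at $v$, and the components of $\Gamma-v$ entered by its three half-edges.

- If there is one such component, the tripod extends to a $\Theta_3$. The exchange is a sum of rotations, by Lemma 2.1(3).
- If there are two, then up to sign the exchange is $c(C,x)-r(C)$, where $C$ runs through one component and $x$ lies in the other. The loop $c(C,x)$ lies in a product subgroup.
- If there are three, $A_1,A_2,A_3$, then the exchange is a chain with pieces in the spaces $A_i\times(\Gamma-A_i)$.

So $\lambda$ vanishes on all exchanges. By (H1), $\lambda=0$. ∎

## 6. Right-Angled Artin Groups

Let $A_\Pi$ be a right-angled Artin group, with $\Pi$ connected and having at least two vertices. It is non-cyclic and freely indecomposable. The next two propositions prove Theorem D.

**Proposition 6.1.** *If $n=2$ or $n\ge4$, then $B_n(\Gamma)\not\cong A_\Pi$.*

*Proof.* Suppose $G=B_n(\Gamma)\cong A_\Pi$.

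For $n=2$ we use parity, which is applied to right-angled Artin subgroups in a similar way in [AOP]. Label each edge of the universal cover of $UC_2(\Gamma)$ by the particle that moves. Odd braids interchange the two labels. Each standard generator of $A_\Pi$ lies in a $\mathbb Z^2$, which by the flat torus theorem translates a plane tiled by squares. Parallel edges in this plane have the same label. So every generator is even, which is impossible because $G$ contains an exchange.

Let $n\ge4$. By Servatius' theorem [Se], the centralizer of a cyclically reduced element $g$ of a right-angled Artin group is
$$\langle p_1\rangle\times\dots\times\langle p_s\rangle\times A_L.$$
Here the $p_i$ are the pure factors of $g$, and $L$ is the set of generators outside the support of $g$ that commute with all of that support. In particular, if $C(g)$ has cyclic centre and $g$ is non-zero in homology, then $H_1(C(g))\to H_1(A_\Pi)$ is injective.

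By Theorem A, $\Gamma$ has no leaf or loop. So it contains a subdivided $\Theta_3$, with essential vertices $u,w$. Take commuting exchanges $y_u,y_w$ in it, and let $N_u$ be the component of $\Gamma-u$ containing $w$.

Under (G3), and with suitable orientations, $y_u$ maps to $e_1e_2^{-1}e_3e_1^{-1}e_2e_3^{-1}$. This word is a single pure factor. Geodesic loops map to reduced words, so Servatius' theorem in $A_\Delta$ gives
$$C_G(y_u)=\langle y_u\rangle\times B_{n-2}(N_u).$$
The second factor contains $y_w$. By (H2), $H_1(C_G(y_u))\to H_1(G)$ is not injective. Hence $B_{n-2}(N_u)$ has non-trivial centre.

Braid groups of connected graphs are cyclic or acylindrically hyperbolic [Ge], so the non-cyclic ones have trivial centre. Thus $n=4$ and $N_u$ is a tripod. The same holds with $u,w$ interchanged, so $\Gamma=\Theta_3$. By (H1) and (H2), $\Pi$ then has at most three vertices. So the non-cyclic group $G$ has non-trivial centre, a contradiction. ∎

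Let $A$ consist of vertices $u,w$ joined by edges $x,x'$, with a leg $a$ at $u$ and a leg $b$ at $w$. Form $\Lambda$ by joining the free ends of $a,b$ at a vertex $z$, and adding a leg $\ell$ at $z$. Joining two copies of $\Lambda$ by their legs gives a cubic graph $\Gamma_6$ on six vertices.

**Proposition 6.2.** *$B_3(\Gamma_6)$ is the right-angled Artin group on $c,d,p,q,t,c',d',p',q',t'$ with the following relations:*

- *each of $c,d,p,q$ commutes with $c'$ and $d'$;*
- *each of $c',d',p',q'$ commutes with $c$ and $d$;*
- *$[t,d]=[t',d']=1$.*

*Its defining graph is connected.*

*Proof.* Write a cell of $K_n(A)$ as $(m;j,k)$, where $m$ is the monomial and $j,k$ are the states at $u,w$. Use $\circ$ for empty and $\bullet$ for occupied.

In $K_2(A)$, collapse the squares $(1;j,k)$ with $k\ne b$ through $(k;j,\circ)$. Then collapse the squares $(1;j,b)$ through $(1;j,\bullet)$. What remains is a graph of Euler characteristic $19-30+9=-2$. It contains $aK_1(A)$ and $bK_1(A)$, which meet in one vertex. So $B_2(A)$ has a free basis $d_a,d_b,p$, where $d_a,d_b$ send one particle round $x\cup x'$ while the other rests on $a$ or $b$.

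In $K_3(A)$, the cells outside $U=aK_2(A)\cup bK_2(A)$ comprise 12 vertices, 30 edges and 18 squares. With $\{i,i'\}=\{x,x'\}$, collapse the squares in the following order.

| Square | Free face |
|---|---|
| $(i;j,i)$, for all $j$ | $(i^2;j,\circ)$ |
| $(i;i,k)$, for $k\ne i$ | $(i^2;\circ,k)$ |
| $(i;i',i')$ | $(ii';i',\circ)$ |
| $(i;a,i')$ | $(i;\bullet,i')$ |
| $(i;j,b)$, for $j\ne i$ | $(i;j,\bullet)$ |

This leaves 12 vertices and 12 edges outside the connected subcomplex $U$. So $K_3(A)$ deformation retracts onto $U$. Hence $B_3(A)$ is the amalgam of $aB_2(A)$ and $bB_2(A)$ in which $a\cdot d_b$ is identified with $b\cdot d_a$.

Write $B_1(\Lambda)=\langle c,d\rangle$, with $d$ running round $x\cup x'$. In $\mathcal G_z$, the distributions with a particle on $\ell$ carry the subgroup $B_{n-1}(\Lambda)$ of $B_n(\Lambda)$. The rest of $\mathcal G_z$ attaches $B_n(A)$ to it along two copies of $B_{n-1}(A)$, one for $a$ and one for $b$.

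For $n=2$ this gives
$$B_2(\Lambda)=\langle c,d,d_a,d_b,p,q\mid d_a=d,\ d_b=qdq^{-1}\rangle=\langle c,d,p,q\rangle .$$
For $n=3$, the description of $B_3(A)$ shows that $B_3(\Lambda)$ is an HNN extension of $B_2(\Lambda)$ whose stable letter conjugates $d_a$ to $d_b$. Both are already conjugate to $d$. Changing the stable letter gives
$$B_3(\Lambda)=\langle c,d,p,q,t\mid [t,d]=1\rangle .$$

Finally, cut $\Gamma_6$ along its bridge, using [Be, Theorem 3.5]. Writing $B_k$ and $B_k'$ for the braid groups of the two copies of $\Lambda$, we obtain
$$B_3(\Gamma_6)=B_3*_{B_2}(B_2\times B_1')*_{B_1\times B_1'}(B_1\times B_2')*_{B_2'}B_3'.$$
This is the stated presentation. ∎

## 7. Open Questions

Theorems A and B decide whether the Grushko decomposition is trivial, but they do not describe it in general.

**Question 7.1.** How can the one-ended factors and the free rank of $B_n(\Gamma)$ be read from $\Gamma$?

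Proposition 6.2 shows that three particles behave exceptionally.

**Question 7.2.** For which graphs is $B_3(\Gamma)$ a right-angled Artin group with connected defining graph?
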